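\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{Prop}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\sd}{\mathsf d}
\newcommand{\se}{\mathsf e}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\MF}{\operatorname{MF}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rea}{\operatorname{Re}}
\newcommand{\ima}{\operatorname{Im}}

\begin{document}
\title[Besicovitch sets and volume approximation]{Besicovitch Sets and Optimal Volume Approximation of Strongly $\C$-Convex Domains}
\author{Claude}
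\date{Autonomous unpublished manuscript}

\begin{abstract}
Affine surface area governs both optimal and random volume approximation of smooth convex bodies. The M\"obius--Fefferman measure has been expected to do the same for strongly $\C$-convex domains in $\C^d$. We show that, in the symmetric difference metric, this fails for every $d\ge3$. It fails even up to dimensional constants, and already for real ellipsoids. Random polyhedra do obey the M\"obius--Fefferman law, but optimal polyhedra can beat it by an arbitrarily large factor, because their cuts can overlap as in a Besicovitch set. We bound the gain from both sides by powers of the logarithm of a boundary invariant, and so determine exactly when it is unbounded. For polyhedra contained in the domain, we prove the expected law up to absolute constants in $\C^2$, and up to a logarithmic factor in higher dimensions.
\end{abstract}
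\maketitle
\tableofcontents

\section{Introduction}

The volume error of the best approximation of a smooth, strongly convex body in $\R^d$ by polytopes with $n$ facets is asymptotic to a multiple of $n^{-2/(d-1)}$. The limiting constant is a power of the Blaschke affine surface area times a number depending only on $d$. Gruber \cite{Gr} proved this for circumscribed polytopes. Ludwig \cite{Lu} proved it for polytopes in arbitrary position, the error being the volume of the symmetric difference. Random polytopes with optimally chosen densities satisfy formulas of the same shape \cite{BR,Re,SW}. Thus optimal and random approximation see the body through one and the same measure.

Barrett \cite{Ba06} asked for holomorphic versions of these results. Gupta \cite{Gu17} obtained one for strongly pseudoconvex domains in $\C^2$, with Fefferman's measure in place of Blaschke's. For strongly $\C$-convex domains, the natural polyhedra are cut out by tubes around complex tangent hyperplanes. They were introduced in \cite{Gu21}, where the optimal error for contained polyhedra is shown to be asymptotic to $v^\sharp_\C(D)n^{-1/d}$. Athreya, Gupta and Yogeshwaran \cite{AGY} studied the random version. They state the expectation that $v^\sharp_\C(D)$, like the best random constant, is a dimensional multiple of a power of the M\"obius--Fefferman measure of $bD$. They also propose the symmetric difference metric for further study.

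In this article we bound the optimal error in both metrics. In the symmetric difference metric the analogy with convex geometry breaks down: there is no counterpart of Ludwig's theorem for the M\"obius--Fefferman measure.

\subsubsection*{\bf Organization of the paper.} Section~\ref{SS:context} describes the results and the ideas behind them. Precise statements are in Section~\ref{S:main}. Section~\ref{S:geom} contains the geometric estimates, including the Besicovitch-type construction. The main theorems are proved in Section~\ref{S:proofs}. The computations for ellipsoids are in Appendix~\ref{A:ell}.

\subsubsection*{\bf Convention on constants.} Positive constants $c,C,C_0$, and those implicit in $\asymp$, depend only on $d$. Any further dependence is shown by a subscript, as in $C_D$. We write $m=d-1$.

\subsection{Context and Contribution}\label{SS:context}

\subsubsection*{\bf The invariants.} The second fundamental form of $bD$, restricted to a complex tangent space, carries two kinds of information. Its determinant gives the M\"obius--Fefferman measure $\mu$. Its position relative to the complex structure gives numbers $k_1\ge\dots\ge k_{d-1}\ge1$. These equal $1$ for the ball and are large for domains close to a tube over a real convex body. The volume of a single cut depends, to leading order, only on the determinant. The way in which cuts can overlap depends on the $k_l$.

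\subsubsection*{\bf Overview of the results.} Put $\MF(D)=\mu(bD)^{(d+1)/d}$. For $d\geq3$ we prove the following, up to dimensional constants.
\begin{enumerate}
\item The best random polyhedra have symmetric difference error $\MF(D)n^{-1/d}$ (Theorem~\ref{T:random}).
\item The optimal error is given by the same expression with $\mu$ weighted. The weight lies between two negative powers of $1+\log k_2$ (Theorem~\ref{T:main}).
\item Hence the ratio of the optimal to the random constant can be arbitrarily small, even among real ellipsoids (Corollary~\ref{C:ell}).
\end{enumerate}
The lower bound also holds for contained polyhedra. In $\C^2$ it carries no weight, so $v^\sharp_\C(D)\asymp\MF(D)$ there (Theorem~\ref{T:cont}). We do not decide whether $v^\sharp_\C(D)/\MF(D)$ is exactly constant; see Section~\ref{SS:rem}.

\subsubsection*{\bf Overview of the proofs.} After rescaling, $bD$ is a copy of $\C^{m}\times\R$ with real coordinates $(X,Y,t)$, and $h>0$ is the depth in $D$. If $k_1$ and $k_2$ are huge, then a negligible displacement of the source of a cut turns it into
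\[
\big\{\,\big|h+|X|^2+|Y|^2+i(t-F(Y_1,Y_2))\big|\le1\,\big\},
\]
where $F$ is any prescribed affine function. Such a cut is a slab over the unit disc in the $(Y_1,Y_2)$-plane, and it is shallow only near the unit circle. We choose $M$ small regions near the circle. We then find many slabs that are spread out over each of these regions, but overlap almost completely over the rest of the disc. The deep parts of the cuts then cost almost no volume, and each cut does the work of $M$ shallow ones. For the lower bound we show by maximal function estimates that the gain is at most logarithmic.

\subsubsection*{\bf Earlier work on the tools.} Tubes that overlap heavily in one place and are disjoint in another go back to Besicovitch, and were used by Fefferman \cite{Fe} for the ball multiplier. Lemma~\ref{L:strip} adapts the binary-digit form of this construction in Keich \cite{Ke}. Proposition~\ref{P:slabs} is related to Falconer's theorem on prescribed projections \cite{Fa}, but we also have to control the number of slabs. Random trees appear in Kakeya constructions in \cite{BK}. Step 3 of Proposition~\ref{P:lower} is C\'ordoba's $L^2$ argument \cite{Co}. The localization to boundary patches follows \cite{Gr,Gu17}. We know \cite{Gu21} only through \cite{AGY}, and use no result from it.

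\section{Bounds for optimal polyhedra}\label{S:main}

\subsection{Induced polyhedra and boundary invariants}
Let $D=\{\rho<0\}\subset\C^d$, $d\ge2$, be a bounded $\mathcal C^2$ domain. Let $\lambda$ be Lebesgue measure and $\sigma$ the surface measure of $bD$. For $w\in bD$, let $q_w$ be one half of the second fundamental form, restricted to the complex tangent space $\mathcal H_w$. We assume throughout that $D$ is \emph{strongly $\C$-convex}, that is, every $q_w$ is positive definite. The function
\[
L(z,w)=\|\partial\rho(w)\|^{-1}\sum_{l}\frac{\partial\rho}{\partial z_l}(w)\,(w_l-z_l)
\]
has modulus $\dist(z,w+\mathcal H_w)$, and satisfies
\begin{equation}\label{E:glob}
|L(z,w)|\ge c_D\|z-w\|^2,\qquad z\in\overline D,\ w\in bD;
\end{equation}
see \cite[Section 2.1]{AGY} and \cite{LS}.

The \emph{tube} with source $w$ and size $\de>0$ is $T(w;\de)=\{z\in\C^d:|L(z,w)|\le\de\}$. Its \emph{cut} is $C(w;\de)=T(w;\de)\cap D$ and its \emph{cap} is $S(w;\de)=T(w;\de)\cap bD$. Given at most $n$ tubes, the union $P$ of those components of their common complement that meet $D$ is an \emph{induced polyhedron with at most $n$ facets}. Note that $D\setminus P$ is the union of the cuts. Taking infima over such $P$, set
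\[
v_n(D)=\inf_{P\subset D}\lambda(D\setminus P),\qquad v_n^\triangle(D)=\inf_P\lambda(D\triangle P)\le v_n(D).
\]

Let $\kappa(w)$ be the determinant of the real quadratic form $q_w$; in the notation of \cite{AGY}, $\kappa=16\nu_D$. The \emph{M\"obius--Fefferman measure} is $\mu=\kappa^{1/(2d+2)}\sigma$, and $\MF(D)=\mu(bD)^{(d+1)/d}$.

By Takagi's factorization, $\mathcal H_w$ has a complex basis, not necessarily unitary, in which
\begin{equation}\label{E:normal}
q_w(\zeta)=\sum_{l=1}^{m}\big(|\zeta_l|^2+b_l\rea\zeta_l^2\big),\qquad 1>b_1\ge\dots\ge b_m\ge0 .
\end{equation}
The $b_l$ are continuous in $w$. They are the projective invariants studied by Barrett \cite{Ba16}. We put
\[
k_l=\sqrt{\frac{1+b_l}{1-b_l}},\qquad \cE=1+\log k_2\ \ \text{if }d\ge3,\qquad \cE=1\ \ \text{if } d=2 .
\]

\subsection{Main results}

\begin{theorem}[\bf Optimal approximation]\label{T:main}
Let $\gamma=\frac1{16(d+1)(d+6)}$. Then
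\begin{align*}
\liminf_{n\to\infty}n^{1/d}v_n^\triangle(D)&\ge c\Big(\int_{bD}\cE^{-\frac{d-2}{2d+2}}\,d\mu\Big)^{\frac{d+1}d},\\
\limsup_{n\to\infty}n^{1/d}v_n^\triangle(D)&\le C\Big(\int_{bD}\cE^{-\gamma}\,d\mu\Big)^{\frac{d+1}d}.
\end{align*}
\end{theorem}

In particular, let $(D_j)$ be a sequence of domains in $\C^d$, $d\ge3$. The optimal constant of $D_j$, taken as a $\liminf$ or as a $\limsup$, is $o(\MF(D_j))$ if and only if $b_2\to1$ in probability under the normalized M\"obius--Fefferman measures. This does happen.

\begin{cor}[\bf Failure of the M\"obius--Fefferman law]\label{C:ell}
Let $d\ge3$, $0<a\le\frac12$ and $D_a=\{x+iy\in\C^d:\|x\|^2+a^2\|y\|^2<1\}$. For all sufficiently large $n$,
\[
c\Big(\log\frac1a\Big)^{-\frac{d-2}{2d}}\le\frac{n^{1/d}\,v_n^\triangle(D_a)}{\MF(D_a)}\le C\Big(\log\frac1a\Big)^{-\frac1{16d(d+6)}} .
\]
\end{cor}

\begin{theorem}[\bf Contained polyhedra]\label{T:cont}
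We have
\[
c\Big(\int_{bD}\cE^{-\frac{d-2}{2d+2}}d\mu\Big)^{\frac{d+1}d}\le\liminf_{n\to\infty} n^{1/d}v_n(D)\le\limsup_{n\to\infty} n^{1/d}v_n(D)\le C\MF(D).
\]
In particular, $v^\sharp_\C(D)\asymp\MF(D)$ with absolute constants when $d=2$.
\end{theorem}

Now let $f$ be a positive continuous probability density on $bD$, let $g$ be a positive continuous function on $bD$, and let $0<\de_n\to0$. As in \cite{AGY}, let $P_n$ be induced by the tubes $T(w;g(w)\de_n)$, where $w$ runs over a Poisson process of intensity $nf\sigma$. Since $P_n$ is unbounded with positive probability, we truncate the error. Define
\[
v^*_\triangle(D)=\inf_{f,g,(\de_n)}\ \liminf_{n\to\infty}\ n^{1/d}\,\mathbb E\min\{\lambda(D\triangle P_n),\lambda(D)\}.
\]

\begin{theorem}[\bf Random polyhedra]\label{T:random}
If $d\ge3$, then $v^*_\triangle(D)\asymp\MF(D)$.
\end{theorem}

\subsection{Remarks}\label{SS:rem}

\noindent\emph{Containment.} The polyhedra behind Corollary~\ref{C:ell} protrude slightly from $D$, and we have not been able to prevent this. It remains open whether $v^\sharp_\C(D)/\MF(D)$ is constant, and, for $d\ge3$, whether it is bounded below. Corollary~\ref{C:ell} shows that a proof of either statement for $d\ge3$ would have to use containment.

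\smallskip\noindent\emph{The exponents.} The two powers of $\cE$ in Theorem~\ref{T:main} do not match, and we have not optimized $\gamma$. We do not claim that $n^{1/d}v_n^\triangle(D)$ converges.

\smallskip\noindent\emph{Why $k_2$ and not $k_1$.} With one degenerate direction, the disc of Section~\ref{SS:context} becomes an interval. It has only two shallow ends, so $M$ cannot be large.

\section{Geometric estimates}\label{S:geom}

\subsection{Preliminaries}
Fix $w_0\in bD$. After a translation and a unitary map, $w_0=0$ and, near $w_0$,
\[
D=\{\rea z_d>\psi(z_1,\dots,z_m,\ima z_d)\},\qquad \psi(0)=0,\quad\nabla\psi(0)=0 .
\]
The quadratic part of $\psi(\zeta,0)$ is $q=q_{w_0}$. We give the point $z=(\zeta,\psi(\zeta,t)+h+it)$ the coordinates $(p,h)$, where $p=(\zeta,t)$. Thus $D$ is $\{h>0\}$. We identify $p$ with the boundary point $(p,0)$, and we write sources as $w=(\omega,s)$.

In the basis of \eqref{E:normal}, write $\zeta_l=X_l/\sqrt{1+b_l}+iY_l/\sqrt{1-b_l}$, and put $|\zeta|^2:=q(\zeta)=|X|^2+|Y|^2$. The polar form of $q$ gives
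\begin{equation}\label{E:Omega}
\Omega(\omega,\zeta):=2q(\omega,i\zeta)=\sum_{l}\big(2k_l^{-1}Y_l(\omega)X_l(\zeta)-2k_lX_l(\omega)Y_l(\zeta)\big).
\end{equation}
For a set $E$, $|E|$ denotes its measure with respect to $dX\,dY\,dt$ or $dX\,dY\,dt\,dh$. For solid sets, $|E|=\kappa(w_0)^{1/2}\lambda(E)$. For subsets of $bD$ near $w_0$, $|E|\le\kappa(w_0)^{1/2}\sigma(E)\le2|E|$.

In place of $L$ we use
\[
\Lambda(z,w)=(1+i\psi_t(w))(z_d-w_d)-2\partial_\zeta\psi(w)\cdot(\zeta-\omega),
\]
for which $|\Lambda|=(1+\|\nabla\psi(w)\|^2)^{1/2}|L|$. Near $w_0$, the function $\Lambda$ is $2$-Lipschitz in $z$, and $\{|\Lambda(\cdot,w)|\le\de\}$ is a tube of size between $\de/2$ and $\de$. We call $\de$ its \emph{width}. Separating real and imaginary parts,
\begin{align}
\Lambda((p,h),w)&=h(1+i\psi_t(w))+\big(\psi(p)-\psi(w)-d\psi(w)[p-w]\big)+iI(p,w),\label{E:Lam}\\
I(p,w)&:=t-s+\psi_t(w)(\psi(p)-\psi(w))+d_\zeta\psi(w)[i(\zeta-\omega)].\label{E:I}
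\end{align}

\begin{lemma}\label{L:model}
Let $0<\vartheta\le10^{-2}$. There is $A_0\ge1$ with the following property. Put $\sd(p,p')=|\zeta-\zeta'|+A_0|t-t'|$. On every sufficiently small neighborhood $U\subset bD$ of $w_0$,
\begin{enumerate}
\item[(a)] $\nabla\psi$ and the gradient of $I(p,w)-(t-s)$ have norm at most $\vartheta$;
\item[(b)] $\sd(p,w)^2\le4\big(|\zeta-\omega|^2+|I(p,w)|\big)$;
\item[(c)] $\big|\Lambda((p,h),w)-h-|\zeta-\omega|^2-iI(p,w)\big|\le\vartheta\big(|h|+|\zeta-\omega|^2+|I(p,w)|\big)$;
\item[(d)] $I(p,w)-I(p',w)-I(p,w')+I(p',w')$ differs from $\Omega(\omega-\omega',\zeta-\zeta')$ by at most $\vartheta\,\sd(p,p')\,\sd(w,w')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $o(1)$ denote quantities that tend to $0$ uniformly as $U$ shrinks. The gradients in (a) are continuous and vanish at $w_0$, which gives (a). By \eqref{E:I}, $I=t-s+o(1)(|\zeta-\omega|+|t-s|)$. Since also $I=o(1)$,
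\begin{equation}\label{E:ts}
|t-s|=o(1)\big(|\zeta-\omega|^2+|I(p,w)|\big)^{1/2}.
\end{equation}
This gives (b) for any fixed $A_0$. Together with Taylor's formula in \eqref{E:Lam}, it gives (c). The alternating sum in (d) equals
\[
(\psi_t(w)-\psi_t(w'))(\psi(p)-\psi(p'))+(d_\zeta\psi(w)-d_\zeta\psi(w'))[i(\zeta-\zeta')].
\]
The first term is $o(1)\sd(w,w')\sd(p,p')$. The second differs from $\Omega(\omega-\omega',\zeta-\zeta')$ by at most $(o(1)|\omega-\omega'|+C_D|s-s'|)\,|\zeta-\zeta'|$. Choose $A_0$ large, and then $U$ small.
\end{proof}

We take $U$ convex in the coordinates $(\zeta,t)$. By (a), we may use $I(p,w)$ as a coordinate in place of $t$, or of $s$, changing measures by a factor of at most $2$. By (c),
\begin{equation}\label{E:comp}
\tfrac12|\Lambda((p,h),w)|\le h+|\zeta-\omega|^2+|I(p,w)|\le2|\Lambda((p,h),w)|,\qquad h\ge0 .
\end{equation}

\subsection{Area and volume estimates}

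\begin{lemma}\label{L:vol}
Let $U$ be sufficiently small, and let $V\Subset V'\subset U$ be open. For all sufficiently small $\de,u>0$ and all $w,p\in V$:
\begin{enumerate}
\item[(a)] the cut and the cap of width $\de$ at $w$ have measures $\asymp\de^{d+1}$ and $\asymp\de^d$;
\item[(b)] $|\{w'\in V':|\Lambda((p,h),w')|\le\de\}|\asymp\de^d$ if $0\le h\le\de/4$;
\item[(c)] $|\{w'\in V':|\Lambda((p,-u),w')|\le\de\}|\ge c\,\de^2u^{m-1}$ if $\de\le u$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{E:glob}, small cuts and caps lie in the chart. So (a) and (b) follow from \eqref{E:comp}.

For (c), write $\Lambda=\Lambda((p,-u),w')$ and parametrize $w'=(\omega,s)$ by $\omega$ and $\ima\Lambda=I(p,w')-u\psi_t(w')$. Fix a value of $\ima\Lambda$ in $[-\de/2,\de/2]$ and a vector $v$ with $|v|=1$. Let $\omega=\zeta+\varrho v$, with $\sqrt u/2\le\varrho\le2\sqrt u$. By Lemma~\ref{L:model}(c), $\rea\Lambda$ is below $-u/2$ at the first endpoint and above $u/2$ at the second. By \eqref{E:Lam},
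\[
\frac{d}{d\varrho}\rea\Lambda=\nabla^2\psi(w')[\dot w',w'-p].
\]
Here $\dot w'=(v,o(1))$, and $w'-p=(\varrho v,o(1)\sqrt u)$ by \eqref{E:ts}. So the derivative has modulus at most $5\sqrt u$. Hence $|\rea\Lambda|\le\de/2$ on a set of $\varrho$ of length at least $\de/(5\sqrt u)$. Polar coordinates in $\R^{2m}$ give the lower bound $c\,\de\cdot\de u^{-1/2}\cdot u^{(2m-1)/2}$.
\end{proof}

By compactness there is $\de_D>0$ such that $\lambda(C(w;\de))\ge c_D\de^{d+1}$ for $\de\le\de_D$. Also $\sigma(S(w;\de))\le C_D\de^d$ for all $\de$.

\begin{lemma}\label{L:large}
For finitely many tubes with sizes $\de_j\in[\de,\de_D]$,
\[
\sigma\Big(\bigcup_jS(w^j;2\de_j)\Big)\le C_D\,\de^{-1}\lambda\Big(\bigcup_jC(w^j;\de_j)\Big).
\]
\end{lemma}

\begin{proof}
The unit normal is Lipschitz, so
\[
|L(x,w')-L(x,w)-L(z,w')+L(z,w)|\le C_D\|w-w'\|\,\|x-z\| .
\]
Suppose that $z\in C(w^j;\de_j)\cap C(w^l;\de_l)$ with $\de_j\le\de_l$. This inequality and \eqref{E:glob} give $S(w^j;2\de_j)\subset S(w^l;C_D\de_l)$. Select pairwise disjoint cuts greedily, in order of decreasing size. The left side is then at most $C_D\sum\de_l^d\le C_D\de^{-1}\sum\de_l^{d+1}$, where the sums run over the selected cuts.
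\end{proof}

\subsection{A Besicovitch family of slabs}

Let $\mathbb D$ be the closed unit disc in $\R^2$.

\begin{lemma}\label{L:strip}
Let $\phi$ be an affine function on $\R^2$ with $|\nabla\phi|=1$ and $|\phi|\le2$ on $\mathbb D$. Let $0<a\le1$ and $J\in\mathbb N$. There is a random affine function $G$, with $|\nabla G|\le1$ and $|G|\le3$ on $\mathbb D$, such that:
\begin{enumerate}
\item[(a)] if $|\phi(y)|\ge2a$, then $G(y)$ has a density bounded by $4/a$;
\item[(b)] if $|\phi(y)|\le a$, then all possible values of $G(y)$ lie in at most $2^J$ intervals of total length at most $8a/J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ell_l=e^{-2l/J}(\phi+a-2al/J)$ for $1\le l\le J$, and $\ell_l=\ell_J$ for $l>J$. Let $G=\sum_{l\ge1}\pm2^{-l}\ell_l$, with independent fair signs.

(a) The numbers $|\phi(y)+a-2al/J|$ are at least $a$, and consecutive ones have ratio at most $1+2/J$. So $|\ell_l(y)|$ is nonincreasing in $l$, and the terms after the $l$-th sum to at most $2^{-l}|\ell_l(y)|$ in modulus. Given the first $J$ signs, $G(y)$ is uniform on an interval of length $2^{1-J}|\ell_J(y)|$. By the bound just obtained, these $2^J$ intervals have disjoint interiors. The density is therefore at most $1/(2|\ell_J(y)|)\le e^2/(2a)$.

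(b) Choose $1\le l_0\le J$ with $|\phi(y)+a-2al_0/J|\le2a/J$. Then $|\ell_l(y)|\le2a(1+l-l_0)/J$ for $l\ge l_0$. The terms with $l\ge l_0$ thus sum to at most $2^{-l_0}\cdot8a/J$ in modulus. The earlier terms give at most $2^{l_0-1}$ values.
\end{proof}

Let $M\ge4$ be an integer, let $\eps=M^{-8}$, and let $\xi_1,\dots,\xi_M$ be equally spaced unit vectors in $\R^2$. Define
\begin{align*}
\cA_k&=\{y:|y|^2\le1-\eps,\ y\cdot\xi_k\ge1-\eps\},\qquad\cA=\textstyle\bigcup_k\cA_k,\\
\cB&=\{y\in\mathbb D:y\cdot\xi_k\le1-2\eps\text{ for all }k\}.
\end{align*}
The set $\cA_k$ lies within distance $\sqrt{2\eps}$ of $\xi_k$, so these sets are disjoint. Both $\cA$ and $\mathbb D\setminus\cB$ have area $\asymp M\eps^{3/2}$.

\begin{Prop}\label{P:slabs}
There are $N\in\mathbb N$ and affine functions $F_1,\dots,F_N$ on $\R^2$, with $|\nabla F_j|\le\exp(C\eps^{-d-6})$, such that
\begin{gather}
\int_\cA\Big|\bigcup_j\big[F_j(y)-\tfrac12\sqrt\eps,\,F_j(y)+\tfrac12\sqrt\eps\big]\Big|\,dy\ge cNM\eps^2,\label{E:spread}\\
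\Big|\bigcup_j[F_j(y)-1,\,F_j(y)+1]\Big|\le CN\eps^{d+1}\qquad\text{for all }y\in\cB.\label{E:compress}
\end{gather}
\end{Prop}

\begin{proof}
\emph{Step 1. Strips.} We claim that each $y\in\cB$ lies on a line at distance at least $\eps$ from $\cA$.

If $|y-\xi_k|\le M^{-2}$ for some $k$, take the line orthogonal to $\xi_k$. We have $1-M^{-2}\le y\cdot\xi_k\le1-2\eps$. On the other hand, $x\cdot\xi_k\ge1-\eps$ on $\cA_k$, and $x\cdot\xi_k\le1-8M^{-2}+\sqrt2M^{-4}$ on $\cA\setminus\cA_k$. So this line works.

Otherwise, the lines through $y$ that pass within $3\sqrt\eps$ of a given $\xi_k$ fill an angle of at most $2\arcsin(3M^{-2})\le3\pi M^{-2}$. Since $3\pi/M<\pi$, some line through $y$ avoids all $M$ of these discs. The claim follows.

Put $a=\eps/2$, and apply the claim to a maximal $a$-separated subset of $\cB$. We obtain $Q\le C\eps^{-2}$ signed distance functions $\phi_1,\dots,\phi_Q$. All of them satisfy $|\phi_\nu|\ge2a$ on $\cA$, and the strips $\{|\phi_\nu|\le a\}$ cover $\cB$.

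\smallskip\emph{Step 2. A random tree.} Let $J=\eps^{-d-4}$, $B=4^J$ and $N=B^Q$. For each word $(j_1,\dots,j_\nu)$ in $\{1,\dots,B\}$ with $1\le\nu\le Q$, take an independent copy $G_{j_1\dots j_\nu}$ of the function that Lemma~\ref{L:strip} attaches to $\phi_\nu$. For each word $j$ of length $Q$, put
\[
H_j=\sum_{\nu=1}^QB^{1-\nu}G_{j_1\dots j_\nu}.
\]

Let $y\in\mathbb D$ with $|\phi_\nu(y)|\le a$, and fix $j_1,\dots,j_{\nu-1}$. The terms after the $\nu$-th sum to at most $4B^{-\nu}$ in modulus. By Lemma~\ref{L:strip}(b), the $N^{-1}$-neighborhoods of the corresponding values $H_j(y)$ have a union of length at most $B^{1-\nu}(8a/J+10\cdot2^J/B)$. There are $B^{\nu-1}$ choices of $j_1,\dots,j_{\nu-1}$. So, for every realization,
\begin{equation}\label{E:H}
\Big|\bigcup_j[H_j(y)-N^{-1},H_j(y)+N^{-1}]\Big|\le18/J,\qquad y\in\cB .
\end{equation}

Now let $y\in\cA$ and $\beta=a/(32QN)$. Suppose that $j$ and $j'$ first differ at place $\nu$. Then $G_{j_1\dots j_\nu}$ is independent of the other terms of $H_j-H_{j'}$. By Lemma~\ref{L:strip}(a),
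\[
\mathbb P\big(|H_j(y)-H_{j'}(y)|\le2\beta\big)\le16\beta B^{\nu-1}/a .
\]
For given $j$ and $\nu$ there are fewer than $B^{Q-\nu+1}$ such $j'$. Hence, with probability at least $1-16QN\beta/a=\frac12$, the interval $[H_j(y)-\beta,H_j(y)+\beta]$ is disjoint from all the others. The union of these intervals therefore has expected length at least $N\beta$. Fix a realization for which the integral of this length over $\cA$ is at least $N\beta|\cA|$.

\smallskip\emph{Step 3. Rescaling.} Put $F_j=\frac{\sqrt\eps}{2\beta}H_j$. Then \eqref{E:spread} holds. Moreover,
\[
N\le\frac{\sqrt\eps}{2\beta}=\frac{32QN}{\sqrt\eps}\le CN\eps^{-5/2}.
\]
So \eqref{E:H} gives \eqref{E:compress}. Finally, $|\nabla H_j|\le2$ and $\log N\le CJQ\le C\eps^{-d-6}$, which bounds the gradients.
\end{proof}

\subsection{Clusters of tubes}

\begin{Prop}\label{P:cluster}
Let $d\ge3$ and let $M,\eps,N$ be as above. Suppose that $\log k_2(w_0)\ge C_0\eps^{-d-6}$, with $C_0$ large enough. Let $U$ be sufficiently small, and let $V\Subset V'\Subset U$ be open. For all sufficiently small $r>0$, one can attach continuously to each $w\in V'$ a \emph{cluster} of $N$ tubes so that:
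\begin{enumerate}
\item[(a)] the union of the cuts of a cluster has measure at most $CNM\eps^{d+1}r^{d+1}$;
\item[(b)] for each $p\in V$, the set of $w\in V'$ whose cluster covers $\{p\}\times[-r,0]$ has measure at least $cNM\eps^dr^d$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $x_j\in\C^m$ have coordinates $X_l=\partial_lF_j/(2k_l)$ for $l=1,2$, and all other coordinates zero. By \eqref{E:Omega}, $\Omega(x_j,\zeta)=-\nabla F_j\cdot(Y_1(\zeta),Y_2(\zeta))$. By the hypothesis on $k_2$, we have $|x_j|\le\eps/100$.

Given $w=(\omega,s)$, let $w^j=(\omega+\sqrt r\,x_j,s^j)$, where $s^j$ is determined by $I(w,w^j)=-rF_j(0)$. The cluster consists of the tubes of width $(1-\eps/8)r$ at $w^1,\dots,w^N$.

Describe a point $(p,h)$ by the rescaled coordinates
\[
(X,Y)=(\zeta-\omega)/\sqrt r,\qquad\mathsf t=I(p,w)/r,\qquad\mathsf h=h/r,
\]
and write $Y=(y,Y')$ with $y=(Y_1,Y_2)$. Put
\[
\Lambda_j=\mathsf h+|X|^2+|Y|^2+i(\mathsf t-F_j(y)).
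\]
Apply Lemma~\ref{L:model}(d) to the points $p,w$ and the sources $w^j,w$. It shows that $I(p,w^j)$ differs from $r(\mathsf t-F_j(y))$ by at most $\vartheta\,\sd(p,w)\sd(w,w^j)$.

Consider points that either lie in the $j$-th cut, or satisfy $-1\le\mathsf h\le0$ and $|\Lambda_j|\le1$. By \eqref{E:comp} and Lemma~\ref{L:model}(b), such points have $|X|\le2$, $|\mathsf h|\le2$ and $\sd(p,w)+\sd(w,w^j)\le C_M\sqrt r$. Also $\big||X-x_j|^2-|X|^2\big|\le\eps/20$. Choosing $\vartheta$ small in terms of $M$, Lemma~\ref{L:model}(c) gives, at all such points,
\begin{equation}\label{E:close}
|r^{-1}\Lambda((p,h),w^j)-\Lambda_j|\le\eps/8 .
\end{equation}

(a) By \eqref{E:close}, the cuts lie in $\bigcup_j\{\mathsf h>0,\ |\Lambda_j|\le1\}$. By \eqref{E:compress}, the part of this set with $y\in\cB$ has rescaled measure at most $CN\eps^{d+1}$. If $y\in\mathbb D\setminus\cB$, then $|y|^2\ge1-4\eps$. In that case $|\Lambda_j|\le1$ forces
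\[
\mathsf h+|X|^2+|Y'|^2\le4\eps,\qquad(\mathsf t-F_j(y))^2\le8\eps .
\]
Since $(X,Y')\in\R^{2m-2}$, this part has rescaled measure at most
\[
CN\cdot M\eps^{3/2}\cdot\eps\cdot\eps^{m-1}\cdot\eps^{1/2}=CNM\eps^{d+1}.
\]

(b) Let $W$ be the set of $(X,Y,\mathsf t)$ such that $y\in\cA$, $|X|^2+|Y'|^2\le\eps/4$, and $|\mathsf t-F_j(y)|\le\sqrt\eps/2$ for some $j$. By \eqref{E:spread}, $|W|\ge cNM\eps^d$. On $W$, for this $j$ and $-1\le\mathsf h\le0$,
\[
|\Lambda_j|^2\le(1-\tfrac34\eps)^2+\tfrac14\eps\le(1-\tfrac14\eps)^2 .
\]
By \eqref{E:close}, the $j$-th tube then contains $\{p\}\times[-r,0]$. For fixed $p\in V$, the map $w\mapsto(X,Y,\mathsf t)$ is injective and has Jacobian $\asymp r^{-d}$. When $r$ is small, the image of $V'$ contains the bounded set $W$. This proves (b).
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

Suppose that each point of $bD$ has been assigned a neighborhood $U$, and that $g>0$ is continuous on $bD$. Shrink the neighborhoods so that $g$ is nearly constant on each. Partition $bD$ into finitely many pieces with null boundaries, the $i$-th being relatively compact in the neighborhood $U_i$ of a point $w_i$. Enlarging or shrinking the pieces slightly, we obtain:
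\begin{itemize}
\item a \emph{cover}: open sets $V_i\Subset V_i'\Subset U_i$ such that $\bigcup V_i=bD$ and $\sum g(w_i)\sigma(V_i')\le2\int g\,d\sigma$;
\item a \emph{packing}: disjoint compact sets $K_i\subset U_i$ such that $\sum g(w_i)\sigma(K_i)\ge\frac12\int g\,d\sigma$.
\end{itemize}
On $U_i$ we use the coordinates centered at $w_i$, and we write $\kappa_i=\kappa(w_i)$ and $\cE_i=\cE(w_i)$. These choices are made before $n\to\infty$.

\subsection{Theorem \ref{T:main}: the upper bound for $d\ge3$}\label{SS:upper}

At each boundary point, let $M$ be the largest integer $M\ge4$ to which Proposition~\ref{P:cluster} applies, and put $\alpha=M^{-1/(2d)}$. If there is no such integer, put $\alpha=1$ and omit the clusters below. In both cases
\begin{equation}\label{E:alpha}
\alpha\le C\cE^{-\frac1{16d(d+6)}}=C\cE^{-\gamma(d+1)/d}.
\end{equation}
Take neighborhoods as in Lemma~\ref{L:vol} and Proposition~\ref{P:cluster}, and a cover for $g=\kappa^{1/(2d+2)}\cE^{-\gamma}$. Let $\Gamma=\int g\,d\sigma$. With $A>0$ to be chosen, put
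\[
\tau_i=A\,n^{-1/d}\kappa_i^{1/(2d+2)}\cE_i^{\gamma/d},\qquad H_n=n^{-1/d}\log^2n .
\]

\emph{Step 1. The tubes.} We work on $V_i'$ and drop the index $i$. Take two independent Poisson processes on $V'$, with intensities relative to $|\cdot|$.
\begin{itemize}
\item The first has intensity $\tau^{-d}$. At each of its points place a tube of width $\alpha\tau$.
\item The second has intensity $(cN\tau^d)^{-1}$, with $c$ as in Proposition~\ref{P:cluster}(b). At each of its points place a cluster with $r=\tau\eps^{-1}(M^{-1}\log M)^{1/d}$.
\end{itemize}
The expected number of tubes is at most $C|V'|\tau^{-d}$.

\smallskip\emph{Step 2. The error inside $D$.} By Lemma~\ref{L:vol}(a) and Proposition~\ref{P:cluster}(a), the union of the cuts has expected measure at most
\[
C|V'|\,\tau\big(\alpha^{d+1}+M^{-1/d}(\log M)^{1+1/d}\big)\le C|V'|\,\alpha\tau .
\]

\emph{Step 3. The error outside $D$.} Let $p\in V$ and $0\le u\le2H_n$. Since $m\ge2$, Lemma~\ref{L:vol}(c) shows that the first family misses $(p,-u)$ with probability at most
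\begin{equation}\label{E:miss}
C\exp(-c\alpha^2u/\tau).
\end{equation}
(For $u\le\tau$ this is trivial.) The same bound holds if the widths are halved. If $u\le r$, then by Proposition~\ref{P:cluster}(b) the clusters miss $(p,-u)$ with probability at most $1/M$. Note that $\alpha^2r/\tau\ge M^7$. So the uncovered part of $V\times[-2H_n,0]$ has expected measure at most
\[
C|V'|\,\alpha^{-2}\tau\big(M^{-1}+e^{-cM^7}\big)\le C|V'|\,\alpha\tau .
\]
When $\alpha=1$, the bound $C|V'|\tau$ follows from \eqref{E:miss} alone.

\smallskip\emph{Step 4. Enclosing the polyhedron.} For large $n$, every $z\notin D$ with $\dist(z,D)\le H_n$ has the form $(p,-u)$ in some chart, with $p\in V_i$ and $\dist(z,D)\le u\le2H_n$. Choose an $n^{-1}$-net of $\Sigma_n=\{\dist(\cdot,D)=H_n\}$ with at most $C_Dn^{2d}$ points. By \eqref{E:miss}, each net point lies in a half-width tube of the first family, except with probability $C\exp(-c_{D,A}\log^2n)$. As $\Lambda$ is $2$-Lipschitz in $z$, the tubes cover $\Sigma_n$ with probability tending to $1$. On this event, the induced polyhedron $P$ lies in $\{\dist(\cdot,D)<H_n\}$. Then $D\triangle P$ is contained in the sets estimated in Steps 2 and 3.

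\smallskip\emph{Step 5. Conclusion.} By \eqref{E:alpha}, the expected number of tubes and the expected Lebesgue volume of these sets are at most
\begin{equation}\label{E:sums}
C\sum_i\kappa_i^{1/2}\sigma(V_i')\tau_i^{-d}\le CA^{-d}\Gamma n
\quad\text{and}\quad
C\sum_i\sigma(V_i')\alpha_i\tau_i\le CA\Gamma n^{-1/d}.
\end{equation}
By Markov's inequality, for large $n$ some realization encloses $P$ and satisfies both bounds with $4C$ in place of $C$. Choose $A^d=4C\Gamma$. Then $P$ has at most $n$ facets, and $\lambda(D\triangle P)\le C\Gamma^{(d+1)/d}n^{-1/d}$. \qed

\subsection{Theorem \ref{T:main}: the lower bound}

\begin{Prop}\label{P:lower}
Let $w_0\in bD$ and $R\ge1$, and let $U$ be sufficiently small. Let $K\subset U$ be compact, and let $\cN\subset\C^d$ be an open neighborhood of $K$. For all sufficiently small $\tau>0$, every polyhedron $P$ induced by tubes $T(w^j;\de_j)$, with $n'$ sources in $\cN$, satisfies
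\[
|K\setminus Z|\le C\err/\tau+Cn'\tau^d\,\cE(w_0)^{(d-2)/2}.
\]
Here $Z=\bigcup_{\de_j>R\tau}S(w^j;2\de_j)$ and $\err=\kappa(w_0)^{1/2}\lambda(\cN\cap(D\triangle P))$.
\end{Prop}

\begin{proof}
Write $\cE=\cE(w_0)$. The points and sources used below lie within $\sd$-distance $C\sqrt{R\tau}$ of a point of $K$, and heights are at most $CR\tau$ in modulus. So they lie in the chart and in $\cN$ when $\tau$ is small. Taking $\vartheta=c/R$, we may assume that the errors in Lemma~\ref{L:model}(c),(d) are at most $\tau$. In each step we discard a subset of $K\setminus Z$.

If the segment $\{p\}\times[-\tau,0]$ meets no tube, then it lies in $P$. We discard such $p$; they have measure at most $\err/\tau$. To each remaining $p$ assign the first tube that meets its segment. Since $p\notin Z$, this tube has size at most $R\tau$. By \eqref{E:glob}, its source $w$ is near $p$. Its width $\de\le2R\tau$ satisfies
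\begin{equation}\label{E:near}
\big||\zeta-\omega|^2+iI(p,w)\big|\le\de+3\tau .
\end{equation}
We discard the points assigned to tubes with $\de\le100m\tau$; they have measure at most $Cn'\tau^d$. For the other tubes, put $\se(p)=\de-|\zeta-\omega|^2$, and let $(X,Y)$ be the coordinates of $\zeta-\omega$.

\smallskip\emph{Step 1. The $t$-direction.} Let $E_u$ be the set of $p\in U$ with $\{p\}\times(0,u]\subset\cN\cap(D\setminus P)$. Then $|E_u|\le\err/u$. Let $E_u^*$ be the union of the open segments parallel to the $t$-axis in which $E_u$ has relative length at least $10^{-3}$. The one-dimensional covering lemma gives $|E_u^*|\le C\err/u$. We claim that, for $u\ge\tau$ and any point $p$,
\begin{equation}\label{E:claim}
\se(p)\ge6u\ \text{ and }\ |I(p,w)|\le10\sqrt{\de\,\se(p)}\quad\Longrightarrow\quad p\in E_u^* .
\end{equation}
Indeed, write $\se=\se(p)\le\de$. A point with the same $\zeta$ lies in $E_u$ if $\big||\zeta-\omega|^2+iI\big|\le\de-3u$. This holds whenever $|I|\le\frac12\sqrt{\de\se}$, because
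\[
(\de-3u)^2-(\de-\se)^2=(\se-3u)(2\de-\se-3u)\ge\de\se/4 .
\]
This proves the claim.

By \eqref{E:near}, our points satisfy $\se\ge-3\tau$ and $I^2\le3\de(\se+3\tau)$. Those with $\se\ge6\tau$ therefore lie in $E^*_\tau$, and we discard them. The rest satisfy
\begin{equation}\label{E:rim}
-3\tau\le\se(p)\le6\tau,\qquad|I(p,w)|\le6\sqrt{\de\tau}.
\end{equation}

\emph{Step 2. The $X$-directions.} Fix $l$ and $u=24\cdot4^\nu\tau$ with $\nu\ge0$. Suppose that $\sqrt u\le X_l<2\sqrt u$; the case $X_l<0$ is symmetric. Let $v$ be the unit vector of the $X_l$-axis. Define $p'=(\zeta-\sqrt u\,v,t')$ by $I(p',p)=0$. The map $p\mapsto p'$ does not depend on $w$. By Lemma~\ref{L:model}(a), it is injective with Jacobian $\asymp1$.

We have $\se(p')\ge u-3\tau\ge u/2$. By Lemma~\ref{L:model}(d), \eqref{E:Omega} and $k_l\ge1$,
\[
|I(p',w)|\le|I(p,w)|+2|Y_l|\sqrt u+\tau\le5\sqrt{\de u}.
\]
By \eqref{E:claim}, $p'\in E^*_{u/12}$. So these $p$ have measure at most $C\err/u$. Summing over $\nu$ and $l$, we discard a set of measure at most $C\err/\tau$. The remaining points have $X_l^2\le24\tau$ for all $l$.

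\smallskip\emph{Step 3. The directions $Y_2,\dots,Y_m$.} Fix $l\ge2$ and $u=24\cdot4^\nu\cE\tau$ with $\nu\ge0$. Let $G$ be the set of remaining points with $\sqrt u\le Y_l<2\sqrt u$; again the other sign is symmetric. Let $v$ be the unit vector of the $Y_l$-axis. For $p=(\zeta,t)\in G$ with source $w$, consider the planar region
\[
\cR_p=\big\{p''=(\zeta-\varrho v,t''):\tfrac12\sqrt u\le\varrho\le\sqrt u,\ |I(p'',w)-I(p,w)|\le u\big\}.
\]
It has area $\asymp u^{3/2}$. On it, $\se\ge\frac34u-3\tau\ge u/2$ and $|I(\cdot,w)|\le3\sqrt{\de u}$. Hence $\cR_p\subset E^*_{u/12}$.

Let $p,p'\in G$ have the same $\zeta$, with sources $w,w'$. Put $\Delta=I(p',w')-I(p,w')$, so that $|\Delta|\asymp|t-t'|$. Suppose that $p''\in\cR_p\cap\cR_{p'}$. Lemma~\ref{L:model}(d), applied to the points $p'',p$ and the sources $w',w$, gives
\[
|\Delta-\theta\varrho|\le3u,\qquad\text{where }\theta=2k_lX_l(\omega'-\omega).
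\]
By Step 2, $|\theta|\le Ck_2\sqrt\tau$. So the two regions can meet only if $|\Delta|\le Ck_2u$. If moreover $|\Delta|\ge6u$, then $|\theta|\ge|\Delta|/(2\sqrt u)$. In that case $\varrho$ is confined to an interval of length $12u^{3/2}/|\Delta|$, and $\cR_p\cap\cR_{p'}$ has area at most $Cu^{5/2}/|\Delta|$.

Take a maximal $u$-separated subset of the section $G_\zeta=\{t:(\zeta,t)\in G\}$. It has at least $|G_\zeta|/(2u)$ elements. For each of them, the areas of intersection of its region with all the regions sum to at most
\[
Cu^{3/2}\sum_{1\le j\le Ck_2}\frac1j\le C\cE u^{3/2}.
\]
By the Cauchy--Schwarz inequality, the union of the regions has area at least $c\sqrt u\,|G_\zeta|/\cE$. Therefore
\[
|G_\zeta|\le\frac{C\cE}{\sqrt u}\int_{\sqrt u/2}^{\sqrt u}\big|(E^*_{u/12})_{\zeta-\varrho v}\big|\,d\varrho .
\]
Integrating in $\zeta$ gives $|G|\le C\cE\err/u$. Summing over $\nu$ and $l$, we again discard a set of measure at most $C\err/\tau$. The remaining points have $Y_l^2\le24\cE\tau$ for $l\ge2$.

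\smallskip\emph{Step 4. What is left.} Fix a tube. For the remaining points assigned to it, \eqref{E:rim} and Step 2 give $\big||Y|^2-\de\big|\le30m\tau$. Since $\de>100m\tau$, $|Y|$ lies in an interval of length $C\tau/\sqrt\de$. Any centered sphere in $\R^m$ meets $\{Y_l^2\le24\cE\tau\text{ for }l\ge2\}$ in area at most $C(\cE\tau)^{(m-1)/2}$. Using also the bounds on $X$ and $I$, these points have measure at most
\[
C\tau^{m/2}\cdot(\cE\tau)^{(m-1)/2}\frac{\tau}{\sqrt\de}\cdot\sqrt{\de\tau}=C\tau^d\cE^{(d-2)/2}.
\]
There are at most $n'$ tubes to consider.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{T:main}]
Let $g=(\kappa\,\cE^{2-d})^{1/(2d+2)}$ and $\Gamma=\int g\,d\sigma$. Let $R=C_D\max g/\min g$, with $C_D\ge1$ as in Lemma~\ref{L:large}. Take a packing $(K_i)$ subordinate to the neighborhoods of Proposition~\ref{P:lower}, and disjoint open sets $\cN_i\supset K_i$. Put $\tau_i=A\,g(w_i)n^{-1/d}$.

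Let $P$ have at most $n$ facets. We may assume that all sizes are at most $\de_D$, since otherwise $\lambda(D\setminus P)\ge c_D\de_D^{d+1}$. Let $Z$ be the union of the caps $S(w^j;2\de_j)$ with $\de_j>R\min_i\tau_i$. By Lemma~\ref{L:large} and the choice of $R$,
\[
\sum_i\tau_i\,\sigma(K_i\cap Z)\le\lambda(D\setminus P).
\]
Let $n_i$ be the number of sources in $\cN_i$. Since $g^{d+1}=\kappa^{1/2}\cE^{-(d-2)/2}$, Proposition~\ref{P:lower} gives, for large $n$,
\[
\tau_i\,\sigma(K_i\setminus Z)\le C\lambda(\cN_i\cap(D\triangle P))+CA^{d+1}n_i\,n^{-1-1/d}.
\]
Adding these inequalities,
\[
\tfrac12A\Gamma n^{-1/d}\le C\lambda(D\triangle P)+CA^{d+1}n^{-1/d}.
\]
The choice $A^d=\Gamma/(4C)$ completes the proof.
\end{proof}

\subsection{Theorem \ref{T:cont}: contained polyhedra}

The lower bound follows from $v_n\ge v_n^\triangle$. For the upper bound, take a cover for $g=\kappa^{1/(2d+2)}$, and put $\tau_i=A\,g(w_i)n^{-1/d}$. In the $i$-th chart consider the grid $\sqrt{\tau_i/(2m)}\,\mathbb Z^{2m}\times\tau_i\mathbb Z$. Place a tube of width $3\tau_i$ at each grid point whose cell lies in $V_i'$.

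Let $p\in V_i$ and let $n$ be large. Choose a grid value $\omega$ with $|\zeta-\omega|^2\le\tau_i$. Taking the nearest one, we even have $|\zeta-\omega|^2\le\tau_i/4$. By Lemma~\ref{L:model}(a), there is a grid value $s$ near $t$ with $|I(p,(\omega,s))|\le\tau_i$. By \eqref{E:comp}, $p$ lies in the corresponding tube. So the tubes cover $bD$, and hence $P\subset D$.

The number of tubes and the total volume of the cuts satisfy \eqref{E:sums} with $\alpha_i=1$ and $\Gamma=\mu(bD)$. Choosing $A^d=C\Gamma$ proves Theorem~\ref{T:cont}. Since $\cE\equiv1$ when $d=2$, this also proves the upper bound of Theorem~\ref{T:main} in that case. \qed

\subsection{Theorem \ref{T:random}: random polyhedra}

For the upper bound, take
\[
f=\kappa^{1/(2d+2)}/\mu(bD),\qquad g=\mu(bD)^{1/d}\kappa^{1/(2d+2)},\qquad\de_n=n^{-1/d}.
\]
Take a cover for $g$, and put $\tau_i=g(w_i)n^{-1/d}$. On $V_i'$ the intensity is $\asymp\tau_i^{-d}$ and the widths are $\asymp\tau_i$. So Steps 2--4 of Section~\ref{SS:upper} apply, with $\alpha=1$ and no clusters. The enclosure in Step 4 fails with probability $o(1/n)$. The truncated error therefore has expectation at most $C\sum\sigma(V_i')\tau_i+o(1/n)\le C\MF(D)n^{-1/d}$.

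For the lower bound, fix $f,g,(\de_n)$. Take a packing for the function $\kappa^{1/(2d)}f^{-1/d}$, with $f$ and $g$ varying by a factor of at most $2$ on each $U_i$. Define $\tau_i$ by $\tau_i^{-d}=nf(w_i)\kappa_i^{-1/2}$. The intensity on $U_i$ is then $\asymp\tau_i^{-d}$. Let $p\in K_i$.

If $g(w_i)\de_n\ge8\tau_i$, then by Lemma~\ref{L:vol}(b) each point $(p,h)$ with $0<h\le\tau_i$ lies in a cut with probability at least $c$.

If $g(w_i)\de_n<8\tau_i$, then by \eqref{E:glob} a tube can meet $\{p\}\times[-\tau_i,0]$ only if its source satisfies $w\in U_i$ and $|\Lambda(p,w)|\le C\tau_i$. By Lemma~\ref{L:vol}(b), with probability at least $c$ there is no such source, and the segment lies in $P_n$.

For large $n$, the sets $K_i\times[-\tau_i,\tau_i]$ are disjoint and have total volume less than $\lambda(D)$. So the truncated error has expectation at least
\[
c\sum_i\tau_i\sigma(K_i)\ge c\,n^{-1/d}\int_{bD}\kappa^{1/(2d)}f^{-1/d}\,d\sigma\ge c\,n^{-1/d}\MF(D).
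\]
The last step is H\"older's inequality. \qed

\appendix
\section{The invariants of real ellipsoids}\label{A:ell}

We prove Corollary~\ref{C:ell}. Let $w=x+iy\in bD_a$. The form $q_w$ is a multiple of $\mathcal Q(v)=\|\rea v\|^2+a^2\|\ima v\|^2$, restricted to
\[
\mathcal H_w=\Big\{v:\sum_l(x_l-ia^2y_l)v_l=0\Big\}.
\]
By \eqref{E:normal}, the eigenvalues of $v\mapsto\mathcal Q(iv)$ relative to $\mathcal Q$ on $\mathcal H_w$ are the numbers $k_l^{\pm2}$. Since $\mathcal Q(iv)\le a^{-2}\mathcal Q(v)$, we have $k_2\le1/a$. The lower bound in the corollary now follows from Theorem~\ref{T:main}.

Suppose that $x\ne0$. For $u\in\R^d$ orthogonal to $x$, put
\[
v=iu+\beta x,\qquad\beta=-\frac{a^2\,y\cdot u}{\|x\|^2-ia^2\,x\cdot y}.
\]
These vectors form a real subspace of $\mathcal H_w$ of dimension $d-1\ge2$. Since $a\|y\|\le1$, we have $|\beta|\,\|x\|\le a\|u\|/\|x\|$. Hence $\mathcal Q(v)\le4a^2\|u\|^2/\|x\|^2$, while $\mathcal Q(iv)\ge\|u\|^2$. By the min-max principle,
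\begin{equation}\label{E:k2}
k_2\ge\|x\|/(2a).
\end{equation}

It remains to compute $\mu$. Parametrize $bD_a$ by the points $(x,y')=(x,ay)$ of the unit sphere, with surface measure $\sigma_0$. Let $S$ be the matrix of $\mathcal Q$ on $\R^{2d}$, and let $\mathbf n=Sw$. Then $d\sigma=a^{-d}\|\mathbf n\|\,d\sigma_0$ and $q_w=\mathcal Q/(2\|\mathbf n\|)$.

Let $\mathcal G$ be the Gram determinant of $\mathbf n,i\mathbf n$ with respect to $S^{-1}$. By Jacobi's identity for complementary minors, $\det\mathcal Q|_{\mathcal H_w}=a^{2d}\mathcal G\|\mathbf n\|^{-4}$. So $\kappa=4^{1-d}a^{2d}\mathcal G\|\mathbf n\|^{-2d-2}$, and $\mu$ is a constant multiple of $(a^2\mathcal G)^{1/(2d+2)}\sigma_0$. A direct computation gives
\[
a^2\mathcal G=\|x\|^2+a^4\|y'\|^2-(1-a^2)^2(x\cdot y')^2\in\big[\|x\|^4,1\big].
\]
Thus $\mu/\mu(bD_a)\le C\sigma_0$, and the set $\{\|x\|\le\sqrt a\}$ has normalized measure at most $Ca^{d/2}$. Off this set, \eqref{E:k2} gives $\cE\ge c\log(1/a)$. Therefore
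\[
\int_{bD_a}\cE^{-\gamma}\,d\mu\le C\big(\log(1/a)\big)^{-\gamma}\mu(bD_a),
\]
and the upper bound follows from Theorem~\ref{T:main}. \qed

\begin{thebibliography}{99}
\bibitem{AGY} S. Athreya, P. Gupta and D. Yogeshwaran, \emph{Volume approximation of strongly $\C$-convex domains by random polyhedra}, arXiv:2203.12444.
\bibitem{Ba06} D. E. Barrett, \emph{A floating body approach to Fefferman's hypersurface measure}, Math. Scand. 98 (2006), 69--80.
\bibitem{Ba16} D. E. Barrett, \emph{Holomorphic projection and duality for domains in complex projective space}, Trans. Amer. Math. Soc. 368 (2016), 827--850.
\bibitem{BK} M. Bateman and N. H. Katz, \emph{Kakeya sets in Cantor directions}, Math. Res. Lett. 15 (2008), 73--81.
\bibitem{BR} K. B\"or\"oczky, Jr. and M. Reitzner, \emph{Approximation of smooth convex bodies by random circumscribed polytopes}, Ann. Appl. Probab. 14 (2004), 239--273.
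\bibitem{Co} A. C\'ordoba, \emph{The Kakeya maximal function and the spherical summation multipliers}, Amer. J. Math. 99 (1977), 1--22.
\bibitem{Fa} K. J. Falconer, \emph{Sets with prescribed projections and Nikodym sets}, Proc. London Math. Soc. (3) 53 (1986), 48--64.
\bibitem{Fe} C. Fefferman, \emph{The multiplier problem for the ball}, Ann. of Math. 94 (1971), 330--336.
\bibitem{Gr} P. M. Gruber, \emph{Asymptotic estimates for best and stepwise approximation of convex bodies II}, Forum Math. 5 (1993), 521--538.
\bibitem{Gu17} P. Gupta, \emph{Volume approximations of strongly pseudoconvex domains}, J. Geom. Anal. 27 (2017), 1029--1064.
\bibitem{Gu21} P. Gupta, work on optimal polyhedral approximation of strongly $\C$-convex domains, as reported in \cite[Section 1]{AGY}.
\bibitem{Ke} U. Keich, \emph{On $L^p$ bounds for Kakeya's maximal functions and the Minkowski dimension in $\R^2$}, Bull. London Math. Soc. 31 (1999), 213--221.
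\bibitem{LS} L. Lanzani and E. M. Stein, \emph{The Cauchy integral in $\C^n$ for domains with minimal smoothness}, Adv. Math. 264 (2014), 776--830.
\bibitem{Lu} M. Ludwig, \emph{Asymptotic approximation of smooth convex bodies by general polytopes}, Mathematika 46 (1999), 103--125.
\bibitem{Re} M. Reitzner, \emph{Random points on the boundary of smooth convex bodies}, Trans. Amer. Math. Soc. 354 (2002), 2243--2278.
\bibitem{SW} C. Sch\"utt and E. Werner, \emph{Polytopes with vertices chosen randomly from the boundary of a convex body}, Lecture Notes in Math. 1807, Springer, 2003, 241--422.
\end{thebibliography}
\end{document}
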